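# An elementary proof of the classification of principal bundles over an elliptic curve

Claude

*Autonomous unpublished manuscript*

## Introduction.

The subject of this paper is the theorem of Friedman and Morgan [11, Theorem 4.5] that classifies the holomorphic principal $G$-bundles over an elliptic curve $E$, for $G$ a connected complex reductive group. We give a short proof of the whole theorem, covering every $G$, every topological type, and unstable as well as semistable bundles. Beyond the basic formalism of connections, the analytic input is Serre duality and Liouville's theorem.

The case of vector bundles is due to Atiyah [2]. For general $G$, the proof in [11] has four stages. The Harder–Narasimhan reduction, which splits in genus one, reduces the problem to semistable bundles. The theorem of Narasimhan–Seshadri [16] and Ramanathan [17] then degenerates a semistable bundle to a Yang–Mills bundle. A semiuniversal deformation of that bundle supplies a normal form. Finally, uniqueness comes from a study of maps between semistable vector bundles, together with the uniqueness of the Harder–Narasimhan reduction.

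Parts of the theorem can be reached by other routes. Baranovsky and Ginzburg [7] describe the semistable bundles for semisimple $G$ by means of loop groups, using Atiyah's classification and the semistability of associated bundles. This leads to a Jordan decomposition when $G$ is simply connected [6]. Frăţilă, Gunningham and Li [10] obtain a Jordan decomposition for semistable bundles of degree zero from the geometry of the moduli stack, and also give a Tannakian description. Their work includes singular curves and positive characteristic, which are not treated here. To deduce the full theorem from any of these results, one must still supply the theory of unstable bundles, for which see also [14].

The theorem (Theorem 3.3 below) describes a bundle by a Levi subgroup $L$, a representation $\rho$ of a central extension $\Gamma_{\mathbb R}$ of $\pi_1(E)$ in a compact subgroup of $L$, and a nilpotent element $X$ centralized by $\rho$. Since $\rho$ determines $L$, we classify the pairs $(\rho,X)$ directly. Serre duality shows that every bundle comes from some representation of $\Gamma_{\mathbb R}$, in general not a unitary one. In genus one this representation is abelian up to a finite group, and so a gauge transformation of the form $\exp(zY)$ puts it in normal form. This step replaces both Yang–Mills theory and deformation theory. For uniqueness, Liouville's theorem shows that an isomorphism between normal forms has no terms of negative weight and a constant term of weight zero. That constant is the required conjugating element. Neither argument uses semistability or Atiyah's classification, and both the Harder–Narasimhan reduction and Atiyah's classification can be read off at the end.

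Several ingredients are borrowed. The argument of §§2.1–2.2 is Atiyah's proof [1] of Weil's criterion for a flat connection [19], in the form given to it for principal bundles by Azad and Biswas [4] (see also [8, §4]). We retain a central curvature term where they assume that it vanishes, and we include all details. Reduction by a semisimple section goes back to Grothendieck [12], and minimal reductions are studied in [5]. The link between central curvature and $\Gamma_{\mathbb R}$ is from Atiyah–Bott [3, §6]. Factors of automorphy like ours were used for vector bundles over tori by Matsushima [15] and Hano [13]. Altering the monodromy by a constant holomorphic form occurs in [7, §3]. Versions of the weight zero case of Lemma 3.1 are [7, Lemma 3.6] and [11, Lemma 4.4], and its application to a bundle of homomorphisms follows [11, §4.1]. What we add is the observation that Propositions 2.5 and 3.2 turn these ingredients into a proof for all bundles at once.

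Section 1 constructs the bundles attached to pairs $(\rho,X)$ and matches them with those of [11]. Section 2 proves that every bundle is of this form. Section 3 decides when two of them are isomorphic and assembles the theorem.

The following conventions are in force throughout. Reductive groups are connected. We fix a closed embedding $G\subseteq SL_n(\mathbb C)$, so that $G$ is closed in the space of all $n\times n$ matrices. Lie algebras are denoted by gothic letters, and centralizers by $Z_G(\cdot)$ and $\mathfrak z_{\mathfrak g}(\cdot)$. We write $E=\mathbb C/\Lambda$, with the coordinate $z$ scaled so that $E$ has area $1$. Functions on $E$ are integrated with respect to area. We use three textbook facts about complex linear algebraic groups (see [9] for the algebraic statements), in which $M\subseteq SL_n(\mathbb C)$ is reductive.

* **(A)** The Lie algebra $\mathfrak m$ contains the semisimple and nilpotent parts of its elements. The adjoint orbit of a semisimple $c\in\mathfrak m$ is closed and meets every Cartan subalgebra, and $Z_M(c)$ is connected and reductive.
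* **(B)** The derived group of $M$ has finite center. Every compact subgroup of $M$ lies in a maximal one, whose Lie algebra is a real form of $\mathfrak m$. The form $\operatorname{tr}(xy)$ is negative definite on this real form, and hence nondegenerate on $\mathfrak m$.
* **(C)** A connected commutative linear algebraic group is the product of a torus and a unipotent group. In particular, its exponential map is surjective.

## 1. Bundles attached to representations of the Heisenberg group.

This section sets up the normal forms. They are written as factors of automorphy, so that the later arguments become computations on $\mathbb C$.

### *1.1. Factors of automorphy.*

A *factor of automorphy* is a family of holomorphic maps $j_\lambda\colon\mathbb C\to G$, $\lambda\in\Lambda$, such that $j_{\lambda+\lambda'}(z)=j_\lambda(z+\lambda')j_{\lambda'}(z)$. It defines a $G$-bundle over $E$, the quotient of $\mathbb C\times G$ by the maps $(z,h)\mapsto(z+\lambda,j_\lambda(z)h)$. Sections of an associated vector bundle are functions $s$ on $\mathbb C$ with $s(z+\lambda)=j_\lambda(z)s(z)$. Isomorphisms from the bundle of $j$ to that of $j'$ are holomorphic maps $g\colon\mathbb C\to G$ with
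$$g(z+\lambda)=j'_\lambda(z)\,g(z)\,j_\lambda(z)^{-1}.\tag{1}$$

Put $\omega(\lambda,\lambda')=\operatorname{Im}(\lambda\overline{\lambda'})$, and choose a basis $\alpha,\beta$ of $\Lambda$ with $\omega(\alpha,\beta)=1$. Let $\Gamma_{\mathbb R}$ be $\Lambda\times\mathbb R$ with the product
$$(\lambda,t)(\lambda',t')=\bigl(\lambda+\lambda',\;t+t'+\tfrac12\omega(\lambda,\lambda')\bigr).$$
The subgroup $\mathbb R$ is central. All commutators lie in $\mathbb Z\subset\mathbb R$, and the commutator of $(\alpha,0)$ and $(\beta,0)$ is $(0,1)$. A *representation* is a continuous homomorphism $\sigma\colon\Gamma_{\mathbb R}\to G$. We write it as
$$\sigma(\lambda,t)=\sigma_\lambda\exp(2it\nu),\qquad \nu\in\mathfrak g,\quad\sigma_\lambda\in Z_G(\nu).\tag{2}$$
Finally, set $\theta_\lambda(z)=\bar\lambda z+\frac12|\lambda|^2$. Direct calculation gives
$$\theta_{\lambda+\lambda'}(z)=\theta_\lambda(z+\lambda')+\theta_{\lambda'}(z)+i\omega(\lambda,\lambda'),\qquad 2\operatorname{Re}\theta_\lambda(z)=|z+\lambda|^2-|z|^2.\tag{3}$$

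**Lemma 1.1.** *Let $\nu\in\mathfrak g$.*

*(i) Given elements $\sigma_\lambda\in Z_G(\nu)$, the maps $j_\lambda(z)=\sigma_\lambda\exp(\theta_\lambda(z)\nu)$ form a factor of automorphy if and only if (2) is a homomorphism.*

*(ii) A factor of automorphy with values in $Z_G(\nu)$ has this form if and only if the connection $d-\bar z\nu\,dz$ descends to the bundle that it defines.*

*Proof.* By (3), both conditions in (i) say that $\sigma_\lambda\sigma_{\lambda'}=\sigma_{\lambda+\lambda'}\exp(i\omega(\lambda,\lambda')\nu)$. In (ii), the connection descends exactly when $\partial/\partial z-\bar z\nu$ preserves the relation $s(z+\lambda)=j_\lambda(z)s(z)$. This amounts to $dj_\lambda/dz=\bar\lambda\nu j_\lambda$, that is, to $j_\lambda\exp(-\theta_\lambda\nu)$ being constant. ∎

We denote by $\xi(\sigma)$ the bundle that (i) attaches to a representation $\sigma$.

### *1.2. Normalized pairs.*

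**Definition 1.2.** A *normalized pair* $(\rho,X)$ for $G$ consists of a representation $\rho(\lambda,t)=\rho_\lambda\exp(2it\nu)$ with relatively compact image and a nilpotent element $X\in\mathfrak z_{\mathfrak g}(\rho)$. The bundle $\xi(\rho,X)$ is defined by the factor of automorphy
$$j_\lambda(z)=\rho_\lambda\exp\bigl(\theta_\lambda(z)\nu+\bar\lambda X\bigr).\tag{4}$$
Equivalently, it is $\xi(\sigma)$ for $\sigma(\lambda,t)=\rho(\lambda,t)\exp(\bar\lambda X)$.

Let us check that these are the bundles of [11, §3]. Let $\Gamma_{\mathbb C}=\Lambda\times\mathbb C$, with the same product as above. Friedman and Morgan fix a holomorphic $\Gamma_{\mathbb C}$-bundle lifting the universal cover of $E$, and a $\mathbb C$-bundle whose class generates $H^1(E;\mathcal O_E)$. They extend the structure group of the product along $(\gamma,w)\mapsto\rho_{\mathbb C}(\gamma)\exp(wX)$, where $\rho_{\mathbb C}$ is the holomorphic extension of $\rho$. Formula (4) is this construction for the factors $(\lambda,\theta_\lambda(z)/2i)$ and $\bar\lambda$.

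The choices do not matter. The group $H^1(E;\mathcal O_E)$ is the quotient of $\operatorname{Hom}(\Lambda,\mathbb C)$ by the complex linear maps. Thus $\lambda\mapsto\bar\lambda$ is a generator, and another generator only rescales $X$ by a fixed constant. Two lifts of the universal cover differ by a class in the same group, and this class has a representative $c\in\operatorname{Hom}(\Lambda,\mathbb R)$. The two lifts therefore correspond under the automorphism $(\lambda,t)\mapsto(\lambda,t+c(\lambda))$, which preserves $\Gamma_{\mathbb R}$. The opposite orientation convention for $\alpha,\beta$ replaces $t$ by $-t$. None of these substitutions affects the statement of Theorem 3.3.

### *1.3. Associated vector bundles.*

Let $(\rho,X)$ be a normalized pair for $GL(V)$, and choose a $\rho$-invariant Hermitian norm on $V$. Then $\nu$ is Hermitian, so $V=\bigoplus_{q\in\mathbb R}V_q$, where $\nu$ acts on $V_q$ by $q$. Both $\rho$ and $X$ preserve each $V_q$. Hence the vector bundle defined by (4) is a direct sum $\bigoplus_q\mathcal V_q$. The next lemma is needed only for the assertions about semistability in §§3.2–3.3.

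**Lemma 1.3.** *Each nonzero $\mathcal V_q$ is semistable of slope $q/\pi$.*

*Proof.* By Lemma 1.1(ii), $d-q\bar z\,dz$ is a connection on $\mathcal V_q$. Its curvature is the scalar form $q\,dz\wedge d\bar z$, so the slope is $\frac{i}{2\pi}\int_Eq\,dz\wedge d\bar z=q/\pi$. The factor of automorphy of $\operatorname{End}\mathcal V_q$ is independent of $z$. It is thus a representation of the abelian group $\Lambda$, and can be made triangular. So $\operatorname{End}\mathcal V_q$ is an iterated extension of line bundles of degree zero, and has no subbundle of positive degree. A subbundle $\mathcal W\subset\mathcal V_q$ of slope greater than $q/\pi$ would give one, namely $\mathcal V_q^*\otimes\mathcal W$. ∎

## 2. Existence of the normal form.

Let $\xi$ be any holomorphic $G$-bundle over $E$. We first find a connection of constant central curvature on a reduction of $\xi$, and then normalize the resulting representation.

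### *2.1. A minimal reduction.*

Among the reductive algebraic subgroups of $G$ to which $\xi$ reduces holomorphically, choose one, $M$, of least dimension. Let $\eta$ be a reduction of $\xi$ to $M$, and let $\mathfrak c$ be the center of $\mathfrak m$. Elements of $\mathfrak c$ define constant sections of the adjoint bundle $\operatorname{ad}\eta$.

**Lemma 2.1.** *Every holomorphic section of $\operatorname{ad}\eta$ has the form $c+N$, where $c\in\mathfrak c$ and $N$ is a holomorphic section that is nilpotent at every point.*

*Proof.* Regard the section as an equivariant holomorphic map $s\colon\eta\to\mathfrak m$. The coefficients of its characteristic polynomial are holomorphic functions on $E$, hence constant. The semisimple part $s'$ of $s$ is therefore a fixed polynomial in $s$, and so is again an equivariant holomorphic map $\eta\to\mathfrak m$.

A Cartan subalgebra has only finitely many elements with a given characteristic polynomial. By (A), the values of $s'$ lie in finitely many closed orbits. As $\eta$ is connected, they lie in a single orbit $\operatorname{Ad}(M)c\cong M/Z_M(c)$. Thus $s'$ defines a holomorphic reduction of $\eta$ to the reductive group $Z_M(c)$. Minimality forces $Z_M(c)=M$, so $s'=c\in\mathfrak c$. ∎

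### *2.2. A connection with constant central curvature.*

Call a connection on a holomorphic bundle over $E$ *compatible* if it has the form $d+a\,dz$, with $a$ smooth, in local holomorphic trivializations. Such connections exist by a partition of unity. The curvature is $F\,d\bar z\wedge dz$, where $F=\partial a/\partial\bar z$ is a global smooth section of the adjoint bundle. The other compatible connections are obtained by adding $b\,dz$, with $b$ a smooth section of the adjoint bundle. This adds $\partial b/\partial\bar z$ to $F$.

**Lemma 2.2.** *Let $\mathcal V$ be a holomorphic vector bundle over $E$ with a compatible connection, and let $N$ be a nilpotent holomorphic endomorphism of $\mathcal V$. Then $\int_E\operatorname{tr}(FN)=0$.*

*Proof.* Changing the connection adds $\partial\operatorname{tr}(bN)/\partial\bar z$ to the integrand, so the integral is independent of the connection. The sheaves $\operatorname{Ker}N^k$ are subbundles, because $\mathcal V/\operatorname{Ker}N^k$ embeds in $\mathcal V$ and is therefore torsion free. Using local holomorphic frames adapted to this flag and a partition of unity, choose a compatible connection preserving the flag. Then $F$ preserves the flag, while $N$ maps each term into the preceding one. Hence $\operatorname{tr}(FN)=0$. ∎

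**Proposition 2.3.** *The bundle $\eta$ has a compatible connection with $F=-\nu$ for some $\nu\in\mathfrak c$.*

*Proof.* Start with any compatible connection. By (B), applied to $M$ and to its connected center, the trace form is nondegenerate on $\mathfrak m$ and on $\mathfrak c$. So there is a $\nu\in\mathfrak c$ such that
$$\int_E\operatorname{tr}\bigl((F+\nu)s\bigr)=0\tag{5}$$
for all $s\in\mathfrak c$. Equation (5) also holds for a nilpotent holomorphic section $s=N$. Indeed, Lemma 2.2 applies to $\eta\times_M\mathbb C^n$, and $\operatorname{tr}(\nu N)=0$ because $\nu$ commutes with $N$. By Lemma 2.1, (5) holds for all $s\in H^0(E;\operatorname{ad}\eta)$.

The trace form identifies $\operatorname{ad}\eta$ with its dual, and $dz$ trivializes the canonical bundle. Serre duality [18] therefore says that a smooth section of $\operatorname{ad}\eta$ that pairs to zero with every holomorphic section is of the form $\partial b/\partial\bar z$. Write $F+\nu=\partial b/\partial\bar z$, and subtract $b\,dz$ from the connection. ∎

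**Corollary 2.4.** *There is a representation $\sigma$ such that $\xi\cong\xi(\sigma)$ and $\sigma(0,1)$ has finite order.*

*Proof.* Pull the connection $\nabla$ of Proposition 2.3 back to $\mathbb C$. The connection $\nabla+\bar z\nu\,dz$ is compatible and flat. It has a global horizontal section, which is holomorphic by compatibility. In the trivialization given by this section, $\eta$ is described by a factor of automorphy with values in $M\subseteq Z_G(\nu)$, and $\nabla=d-\bar z\nu\,dz$. By Lemma 1.1, the factor comes from a representation $\sigma\colon\Gamma_{\mathbb R}\to M$ of the form (2). The element $\sigma(0,1)=\exp(2i\nu)$ is central in $M$ and is the commutator of $\sigma_\alpha$ and $\sigma_\beta$. By (B), it has finite order. ∎

### *2.3. Normalizing the representation.*

**Proposition 2.5.** *Every holomorphic $G$-bundle over $E$ is isomorphic to $\xi(\rho,X)$ for some normalized pair $(\rho,X)$.*

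*Proof.* Take $\sigma$ as in Corollary 2.4, and let $H$ be the Zariski closure of its image. All commutators in the image lie in the finite group $\sigma(\mathbb Z)$, and by density the same holds in $H$. For $h\in H$, the map $x\mapsto hxh^{-1}x^{-1}$ is then constant on the identity component $H^0$. So $H^0$ is central in $H$. By (C),
$$\mathfrak h=\mathfrak t_{\mathbb C}\oplus\mathfrak u,$$
where $\mathfrak t$ is the Lie algebra of a compact torus $T\subseteq H^0$ and $\mathfrak u$ consists of nilpotent elements.

Let $m$ be the order of $H/H^0$. By (C), there is a real linear map $\ell\colon\mathbb C\to\mathfrak h$ with $\sigma_\alpha^m=\exp(m\ell(\alpha))$ and $\sigma_\beta^m=\exp(m\ell(\beta))$. Since $H^0$ is central,
$$\tau(\lambda,t)=\sigma(\lambda,t)\exp(-\ell(\lambda))$$
is a representation, and $\tau_\alpha^m=\tau_\beta^m=1$. Its image is thus a finite union of cosets of $\sigma(\mathbb R)$. The group $\sigma(\mathbb R)$ is compact because $\sigma(0,1)$ has finite order. Hence $\tau$ has compact image.

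Split $\ell$ into its complex linear and antilinear parts:
$$\ell(\lambda)=\lambda W+\bar\lambda(S+X),\qquad W\in\mathfrak h,\quad S\in\mathfrak t_{\mathbb C},\quad X\in\mathfrak u.$$
Let $\bar S$ be the conjugate of $S$ with respect to $\mathfrak t$, so that $\bar\lambda S+\lambda\bar S\in\mathfrak t$. Put
$$\rho(\lambda,t)=\tau(\lambda,t)\exp(\bar\lambda S+\lambda\bar S),\qquad Y=W-\bar S.$$
Then $\rho$ is a representation with image in the compact subgroup $\tau(\Gamma_{\mathbb R})T$ of $H$. As $H$ centralizes $X$, the pair $(\rho,X)$ is normalized. By construction,
$$\sigma(\lambda,t)=\rho(\lambda,t)\exp(\bar\lambda X)\exp(\lambda Y).$$
Let $j$ be the factor (4) of $(\rho,X)$. It takes values in $H$, which centralizes $Y$. The factor of $\xi(\sigma)$ is therefore
$$j_\lambda(z)\exp(\lambda Y)=\exp\bigl((z+\lambda)Y\bigr)\,j_\lambda(z)\exp(-zY).$$
By (1), $g(z)=\exp(zY)$ is an isomorphism from $\xi(\rho,X)$ to $\xi(\sigma)$. ∎

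## 3. Isomorphisms and the classification theorem.

It remains to compare two normal forms. An isomorphism between them is a section of a vector bundle that is itself in normal form, so we begin with sections.

### *3.1. Sections and isomorphisms.*

**Lemma 3.1.** *Let $(\rho,X)$ be a normalized pair for $GL(V)$, and let $s\colon\mathbb C\to V_q$ be a holomorphic section of $\mathcal V_q$. If $q<0$, then $s=0$. If $q=0$, then $s$ is a constant vector, fixed by $\rho$ and annihilated by $X$.*

*Proof.* Assume $q\le0$, and put $\phi(z)=\exp(-\bar zX)s(z)$. By (4),
$$\phi(z+\lambda)=e^{q\theta_\lambda(z)}\rho_\lambda\phi(z).$$
By (3), the function $e^{-q|z|^2/2}\|\phi(z)\|$ is $\Lambda$-periodic. Thus $\|\phi(z)\|\le Ce^{q|z|^2/2}$, and in particular $\phi$ is bounded.

Since $s$ is holomorphic, $\partial(X^k\phi)/\partial\bar z=-X^{k+1}\phi$ for all $k\geq0$. If $X^{k+1}\phi$ is constant, then $X^k\phi$ is harmonic and bounded, hence constant by Liouville's theorem. As $X$ is nilpotent, descending induction on $k$ shows that $\phi$ is constant. Then $X\phi=-\partial\phi/\partial\bar z=0$, and so $s=\phi$.

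If $q<0$, the bound forces $s=0$. If $q=0$, the transformation law gives $\rho_\lambda s=s$, and $\rho(\mathbb R)$ acts trivially on $V_0$. ∎

**Proposition 3.2.** *Let $(\rho,X)$ and $(\rho',X')$ be normalized pairs for $G$. Then $\xi(\rho,X)\cong\xi(\rho',X')$ if and only if the two pairs are conjugate under $G$.*

*Proof.* A conjugating element is a constant solution of (1). Conversely, let $g\colon\mathbb C\to G$ be a holomorphic solution of (1). On the space $V$ of $n\times n$ matrices, define
$$\hat\rho(\gamma)v=\rho'(\gamma)\,v\,\rho(\gamma)^{-1},\qquad\hat Xv=X'v-vX.$$
This is a normalized pair for $GL(V)$, with $\hat\nu v=\nu'v-v\nu$. Its factor of automorphy is $v\mapsto j'_\lambda(z)vj_\lambda(z)^{-1}$, so (1) says that $g$ is a section of the corresponding vector bundle.

Decompose $g=\sum_qg_q$ according to the eigenvalues of $\hat\nu$. By Lemma 3.1, $g_q=0$ for $q<0$, and $g_0$ is a constant matrix satisfying
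$$\rho'(\gamma)g_0=g_0\rho(\gamma)\quad(\gamma\in\Gamma_{\mathbb R}),\qquad X'g_0=g_0X.$$
It remains to see that $g_0\in G$. For real $t$,
$$\exp(-t\nu')\,g(0)\exp(t\nu)=g_0+\sum_{q>0}e^{-tq}g_q(0).$$
The left side lies in $G$, and the right side tends to $g_0$ as $t\to+\infty$. Since $G$ is closed in $V$, we conclude that $g_0\in G$. ∎

### *3.2. The theorem of Friedman and Morgan.*

We recall the terminology of [11]. A principal bundle is *semistable* if its adjoint vector bundle is semistable. A representation of $\Gamma_{\mathbb R}$ is *central* if it maps $\mathbb R$ into the center of its target. A reductive subgroup $L\subseteq G$ is *saturated* with respect to a central element $\mu\in\mathfrak l$ if, relative to a common maximal torus, its roots are precisely the roots of $G$ that vanish on $\mu$. In other words, $L=Z_G(\mu)$.

**Theorem 3.3** (Friedman–Morgan). *Consider the triples $(L,\rho_L,X)$ in which*

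*(i) $L$ is a reductive subgroup of $G$, with a maximal compact subgroup $K_L$;*

*(ii) $\rho_L\colon\Gamma_{\mathbb R}\to K_L$ is a central representation, and $X\in\mathfrak z_{\mathfrak l}(\rho_L)$ is nilpotent;*

*(iii) $L$ is saturated with respect to $\mu=d\rho_L(1)$.*

*The $L$-bundle $\xi_L$ defined by $(\rho_L,X)$ is semistable. Every holomorphic $G$-bundle over $E$ is isomorphic to $\xi_L\times_LG$ for some such triple. Two triples $(L,\rho_L,X)$ and $(L',\rho_{L'},X')$ give isomorphic $G$-bundles if and only if a single element of $G$ conjugates $L$ to $L'$, $\rho_L$ to $\rho_{L'}$ and $X$ to $X'$.*

*Proof.* For a triple as above, $\mu=2i\nu$ acts trivially on $\mathfrak l$. Hence $\operatorname{ad}\xi_L$ is semistable, by Lemma 1.3 with $V=V_0=\mathfrak l$. Moreover, $(\rho_L,X)$ is a normalized pair for $G$, and $\xi_L\times_LG=\xi(\rho_L,X)$. The pair determines $L=Z_G(\mu)$, so an element conjugating one pair to another also conjugates the subgroups. The last assertion therefore follows from Proposition 3.2.

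By Proposition 2.5, it now suffices to show that every normalized pair $(\rho,X)$ comes from a triple. The element $\mu=d\rho(1)$ is semisimple because $\rho(\mathbb R)$ is relatively compact. So $L=Z_G(\mu)$ is reductive by (A), and it is saturated. Since $\mathbb R$ is central in $\Gamma_{\mathbb R}$, the image of $\rho$ lies in $L$, and hence in a maximal compact subgroup $K_L$. The group $\rho(\mathbb R)=\exp(\mathbb R\mu)$ is central in $L$. Finally, $X$ is centralized by $\rho(\mathbb R)$, so $X\in\mathfrak l$. ∎

### *3.3. Some consequences.*

The Harder–Narasimhan reduction, which is the starting point of [11], can now be read off from the normal form. So can the automorphisms of a semistable bundle, as in [11, Theorem 4.1(i)].

**Corollary 3.4.** *Let $\xi=\xi(\rho,X)$, let $L=Z_G(\nu)$, and let $\mathfrak g=\bigoplus_q\mathfrak g_q$ be the decomposition into eigenspaces of $\operatorname{ad}\nu$.*

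*(i) The Harder–Narasimhan reduction of $\xi$ is $\xi_L\times_LP$, where $P$ is the parabolic subgroup with Lie algebra $\bigoplus_{q\ge0}\mathfrak g_q$ and Levi factor $L$. In particular, $\xi$ is semistable if and only if $L=G$.*

*(ii) If $\xi$ is semistable, then $\operatorname{Aut}\xi=Z_G(\rho)\cap Z_G(X)$.*

*Proof.* Apply Lemma 1.3 with $V=\mathfrak g$. It shows that the subbundles $\bigoplus_{q\ge r}\mathcal V_q$ form the Harder–Narasimhan filtration of $\operatorname{ad}\xi$. By definition, the Harder–Narasimhan reduction of $\xi$ is the one determined by the term with $r=0$. This proves (i).

In case (ii), $\nu$ is central. An automorphism $g\colon\mathbb C\to G$ therefore satisfies $\hat\nu g=0$, in the notation of the proof of Proposition 3.2. So $g=g_0$ is a constant centralizing $\rho$ and $X$. Conversely, every such constant satisfies (1). ∎

**Remark 3.5.** For $G=GL(V)$, decompose $V=\bigoplus_\chi\chi\otimes U_\chi$, where $\chi$ runs over the irreducible unitary representations of $\Gamma_{\mathbb R}$. Then $X$ acts through nilpotent endomorphisms of the spaces $U_\chi$, which may be put in Jordan form. By Propositions 2.5 and 3.2, the indecomposable vector bundles over $E$ correspond bijectively to pairs consisting of a finite-dimensional $\chi$ and the size of one Jordan block. This is Atiyah's classification, expressed in terms of $\Gamma_{\mathbb R}$.

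## References

1. M. F. Atiyah, *Complex analytic connections in fibre bundles*, Trans. Amer. Math. Soc. **85** (1957), 181–207.
2. M. F. Atiyah, *Vector bundles over an elliptic curve*, Proc. London Math. Soc. (3) **7** (1957), 414–452.
3. M. F. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. Roy. Soc. London A **308** (1983), 523–615.
4. H. Azad and I. Biswas, *On holomorphic principal bundles over a compact Riemann surface admitting a flat connection*, Math. Ann. **322** (2002), 333–346.
5. V. Balaji, I. Biswas and D. S. Nagaraj, *Krull–Schmidt reduction for principal bundles*, J. Reine Angew. Math. **578** (2005), 225–234.
6. V. Baranovsky, S. Evens and V. Ginzburg, *Representations of quantum tori and double-affine Hecke algebras*, arXiv:math/0005024.
7. V. Baranovsky and V. Ginzburg, *Conjugacy classes in loop groups and $G$-bundles on elliptic curves*, Internat. Math. Res. Notices (1996), 733–751; arXiv:alg-geom/9607008.
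8. I. Biswas, *On connections on principal bundles*, arXiv:1608.02400.
9. A. Borel, *Linear Algebraic Groups*, 2nd ed., Graduate Texts in Mathematics **126**, Springer, 1991.
10. D. Frăţilă, S. Gunningham and P. Li, *The Jordan–Chevalley decomposition for $G$-bundles on elliptic curves*, arXiv:2007.03229.
11. R. Friedman and J. W. Morgan, *Holomorphic principal bundles over elliptic curves*, arXiv:math/9811130.
12. A. Grothendieck, *Sur la classification des fibrés holomorphes sur la sphère de Riemann*, Amer. J. Math. **79** (1957), 121–138.
13. J. Hano, *A geometrical characterization of a class of holomorphic vector bundles over a complex torus*, Nagoya Math. J. **61** (1976), 197–202.
14. S. Helmke and P. Slodowy, *On unstable principal bundles over elliptic curves*, Publ. Res. Inst. Math. Sci. **37** (2001), 349–395.
15. Y. Matsushima, *Heisenberg groups and holomorphic vector bundles over a complex torus*, Nagoya Math. J. **61** (1976), 161–195.
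16. M. S. Narasimhan and C. S. Seshadri, *Stable and unitary vector bundles on a compact Riemann surface*, Ann. of Math. **82** (1965), 540–567.
17. A. Ramanathan, *Stable principal bundles on a compact Riemann surface*, Math. Ann. **213** (1975), 129–152.
18. J.-P. Serre, *Un théorème de dualité*, Comment. Math. Helv. **29** (1955), 9–26.
19. A. Weil, *Généralisation des fonctions abéliennes*, J. Math. Pures Appl. **17** (1938), 47–87.
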